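\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cre}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ang}[1]{\langle#1\rangle}

\begin{document}

\title[A Direct Proof of Boundary Stabilisation]{A Direct Proof of Boundary Stabilisation on Product Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05, 35B40, 93D15}
\keywords{damped wave, boundary stabilisation, product manifold, geometric control, integrated energy decay}

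\begin{abstract}
We give a short proof of R.~P.~T.~Wang's theorem that boundary damping which geometrically controls the cross-section of a product manifold makes waves decay like $t^{-1/2}$. Plancherel's theorem and the energy identity take the place of resolvent estimates on the product and of the Borichev--Tomilov theorem. The same argument turns impedance estimates on the cross-section into decay rates, and needs no extra hypothesis on non-compact products.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}
Let $\Omega=X\times Y$ be a product of smooth Riemannian manifolds, with $X$ compact with smooth boundary and $Y$ complete, and put $\Gamma=\pd X\times Y$. Laplacians are non-negative and $\Delta=\Delta_x+\Delta_y$. If $Y$ has a boundary, we fix a boundary condition there for which $\Delta_y\ge0$ is self-adjoint, and write $H^s_\pd(\Omega)$ for the corresponding Sobolev spaces. The damping is described by two functions $a,b\in L^\infty(\Gamma)$.

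\begin{assumption}\label{ass}
For some non-negative $a_0\in C^0(\pd X)$ and some $c_0>0$,
\[
c_0a_0(x)\le a(x,y)\le a_0(x),\qquad 0\le b(x,y)\le a_0(x)\qquad\text{on }\Gamma.
\]
\end{assumption}

\begin{definition}[Geometric Control Condition]
A set $\Sigma\subset\pd X$ geometrically controls $X$ if it satisfies the hypothesis of \cite[Theorem 5.5]{blr92}: all generalised geodesics of some fixed length pass through a non-diffractive point over $\Sigma$.
\end{definition}

Under Assumption \ref{ass} we study the problem
\begin{equation}\label{wave}
\begin{gathered}
(\pd_t^2+\Delta)u=0\ \text{ on }\Omega,\qquad (\pd_n+a\pd_t+b)u=0\ \text{ on }\Gamma,\qquad t\ge0,\\
(u,u_t)|_{t=0}=(u_0,u_1)\in H^2_\pd(\Omega)\times H^1_\pd(\Omega),
\end{gathered}
\end{equation}
and its energy $E(u,t)=\frac12\int_\Omega\abs{\nabla u}^2+\abs{u_t}^2$. The boundary condition is imposed at $t=0$ too. Thus the data lie in the domain of the generator, as they do in \cite[Section 4]{wan21b}.

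\begin{theorem}[Decay from Transverse Geometric Control]\label{main}
If $\{a_0>0\}$ geometrically controls $X$, there is $C>0$ such that every solution of \eqref{wave} satisfies
\begin{equation}
E(u,t)^{\frac12}\le Ct^{-\frac12}\big(\|u_0\|_{H^2(\Omega)}+\|u_1\|_{H^1(\Omega)}\big),\qquad t>0.
\end{equation}
\end{theorem}

This is the main result of Wang \cite[Theorem 1.3]{wan21b}, who assumes in addition that $Y$ is compact or that $b\ge c_0a_0$, and who shows that the exponent is sharp. It followed work of Phung \cite{phu08} and Nishiyama \cite{nis13} on cylindrical and partially rectangular domains, and of Wang \cite{wan21a} on star-shaped cross-sections. For bounded damping operators, Anantharaman and L\'eautaud \cite{al14} derived the rate $t^{-1/2}$ from Schr\"odinger observability. The extensions of their theorem to unbounded damping in \cite{cpsst23,kw23,psv24} lose a power that depends on the unboundedness. Like \cite{wan21b}, these abstract results estimate the resolvent of the damped generator and then use a Tauberian theorem such as that of Borichev and Tomilov \cite{bt10}.

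We argue directly on the solution. An inequality on $X$ and Plancherel's theorem in $(t,y)$ give
\[
\int_0^T\|u_t\|_\Omega^2\,dt\le C\int_0^\infty\big(\|\sqrt a\,u_t\|_\Gamma^2+\|\sqrt a\,u_{tt}\|_\Gamma^2\big)\,dt+C\sup_{t\ge0}\big(\|u_t\|_\Omega^2+\|u_{tt}\|_\Omega^2\big).
\]
The energy identities for $u$ and $u_t$ bound the right side. Equipartition and monotonicity of the energy then give $E(u,T)\le C/T$. With a slower cutoff in time, the same computation proves the second main result of \cite{wan21b}.

\begin{theorem}[Decay from a Transverse Impedance Estimate]\label{general}
Let $\delta\ge0$ and $\mu_0>0$. Suppose that, uniformly in $\mu\ge\mu_0$, all $w\in H^1(X)$, $f\in L^2(X)$ and $h\in L^2(\pd X)$ with
\[
(\Delta_x-\mu^2)w=f\ \text{ on }X,\qquad i\pd_nw+a_0\mu w=\sqrt{a_0}\,h\ \text{ on }\pd X
\]
satisfy
\begin{equation}\label{imp}
\|w\|_{L^2(X)}^2\le C\ang{\mu}^{2\delta}\|f\|_{L^2(X)}^2+C\ang{\mu}^{\delta}\|h\|_{L^2(\pd X)}^2,
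\end{equation}
where $\ang\mu=(1+\mu^2)^{1/2}$. Then there is $C>0$ such that every solution of \eqref{wave} satisfies
\begin{equation}
E(u,t)^{\frac12}\le Ct^{-\frac1{2+\delta}}\big(\|u_0\|_{H^2(\Omega)}+\|u_1\|_{H^1(\Omega)}\big),\qquad t>0.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[wide]
\item Theorem \ref{general} contains \cite[Theorem 1.5]{wan21b}, whose hypothesis has the smaller factor $\ang\mu^{\delta-2}$ in the last term of \eqref{imp}.
\item Beyond textbook facts, the proof of Theorem \ref{main} uses only exponential decay on the cross-section (Theorem \ref{blr}), which is also the starting point of \cite{wan21b}. It needs no unique continuation step, no contradiction argument with quasimodes, no spectral windows, no stationary estimate on $\Omega$, no analysis of the generator at zero frequency and no Tauberian theorem.
\item As in \cite{wan21b}, we write the quadratic form of $\Delta_y$ as $\|\nabla_y\cdot\|^2$. This is literally correct for Dirichlet or Neumann conditions, or if $\pd Y=\emptyset$. For any other non-negative self-adjoint realisation, read $\nabla_y$ as $\Delta_y^{1/2}$ throughout.
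\end{enumerate}
\end{remark}

Section 2 proves the inequality on $X$. Section 3 lifts it to $\R\times\Omega$, and Section 4 applies it to $u_t$ to obtain both theorems.

\subsection{Acknowledgement}
Several ingredients are borrowed. The reduction to the cross-section by the spectral theorem is that of Burq and Zworski \cite{bz04} and Wang \cite{wan21b}, and the latter also treats the excess damping as a boundary source. Baskin, Spence and Wunsch \cite{bsw16} obtained impedance estimates by transforming an exponentially decaying wave, and Lemma \ref{gcc} is a dual form of their argument. For conservative equations, the passage from stationary to space-time estimates by a time cutoff and Plancherel's theorem is in \cite{bz04} and in Miller \cite{mil05}. The multiplier $u$ is classical, and so is the use of a higher energy to obtain $1/t$ decay; compare Russell \cite{rus75}.

\section{Transverse Estimate at All Frequencies}
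Here unmarked norms and inner products are those of $L^2(X)$, and a subscript names another set of integration. For $z\in\R$, $f\in L^2(X)$ and $g\in L^2(\pd X)$, we consider weak solutions $w\in H^1(X)$ of $(\Delta_x-z)w=f$, $\pd_nw=\sqrt{a_0}\,g$. This means that
\begin{equation}\label{helm}
\ang{\nabla w,\nabla\varphi}-z\ang{w,\varphi}=\ang{f,\varphi}+\ang{\sqrt{a_0}\,g,\varphi}_{\pd X},\qquad\varphi\in H^1(X).
\end{equation}
All we need from $X$ is the estimate
\begin{equation}\label{trans}
\|w\|^2\le C\ang\lambda^{2\delta}\|f\|^2+C\ang\lambda^{\delta}\big(\|g\|_{\pd X}^2+\ang\lambda^2\|\sqrt{a_0}\,w\|_{\pd X}^2\big),
\end{equation}
with one constant for all $\lambda\in\R$, all $z\le\lambda^2$ and all solutions of \eqref{helm}. We derive it from the following result \cite[Theorem 5.5]{blr92}, which we use for smooth coefficients only.

\begin{theorem}[Bardos--Lebeau--Rauch]\label{blr}
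Let $0\le\alpha\in C^\infty(\pd X)$, and suppose that $\{\alpha>0\}$ geometrically controls $X$. There are $C,c>0$ such that every finite-energy solution of $(\pd_t^2+\Delta_x)v=0$ on $X$, $(\pd_n+\alpha\pd_t)v=0$ on $\pd X$ satisfies
\[
\|\nabla v(t)\|+\|v_t(t)\|\le Ce^{-ct}\big(\|\nabla v(0)\|+\|v_t(0)\|\big),\qquad t\ge0.
\]
\end{theorem}

\begin{lemma}[Transverse Estimate from Geometric Control]\label{gcc}
If $\{a_0>0\}$ geometrically controls $X$, then \eqref{trans} holds with $\delta=0$.
\end{lemma}

\begin{proof}
Put $R=\|f\|+\|g\|_{\pd X}+\ang\lambda\|\sqrt{a_0}\,w\|_{\pd X}$. We must show that $\|w\|\le CR$.

1. Every component of $X$ meets $\{a_0>0\}$, so there is a Poincar\'e inequality $\|w\|_{H^1}^2\le K(\|\nabla w\|^2+\|\sqrt{a_0}\,w\|_{\pd X}^2)$. Taking $\varphi=w$ in \eqref{helm} and using the trace inequality, we get
\[
\|w\|_{H^1}^2\le Kz\|w\|^2+CR\|w\|_{H^1}.
\]
This settles the range $z\le z_0:=1/(2K)$.

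2. Let $z=\mu^2$ with $\sqrt{z_0}\le\mu\le\abs\lambda$. Fix a smooth $\alpha$ with $0\le\alpha\le a_0$ and $\{\alpha>0\}=\{a_0>0\}$, for instance a sum of bump functions compactly supported in $\{a_0>0\}$ with sufficiently small positive coefficients. Let $v$ be the solution in Theorem \ref{blr} with data $(0,w)$. For $s=\epsilon+i\mu$ with $\epsilon>0$, its Laplace transform $\psi=\int_0^\infty e^{-st}v\,dt$ solves $(\Delta_x+s^2)\psi=w$, $(\pd_n+s\alpha)\psi=0$ weakly. Since $\nabla\psi$ and $s\psi$ are the transforms of $\nabla v$ and $v_t$, and $\abs s\ge\sqrt{z_0}$, Theorem \ref{blr} gives
\[
\|\psi\|_{H^1}\le C\|w\|
\]
uniformly in $\epsilon$ and $\mu$. Test the equation for $\psi$ against $w$, and then use \eqref{helm} with $\varphi=\psi$:
\begin{align*}
\|w\|^2&=\ang{\nabla\psi,\nabla w}+s^2\ang{\psi,w}+s\ang{\psi,\alpha w}_{\pd X}\\
&=\ang{\psi,f}+\ang{\psi,\sqrt{a_0}\,g}_{\pd X}+s\ang{\psi,\alpha w}_{\pd X}+(s^2+\mu^2)\ang{\psi,w}.
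\end{align*}
By the trace inequality and $\alpha\le C\sqrt{a_0}$,
\[
\|w\|\le C\big(\|f\|+\|g\|_{\pd X}+\abs s\,\|\sqrt{a_0}\,w\|_{\pd X}+\abs{s^2+\mu^2}\,\|w\|\big).
\]
Letting $\epsilon\to0$ gives $\|w\|\le CR$.
\end{proof}

The next lemma is needed only for Theorem \ref{general}.

\begin{lemma}[Transverse Estimate from an Impedance Estimate]\label{impl}
Under the hypothesis of Theorem \ref{general}, \eqref{trans} holds with the same $\delta$.
\end{lemma}

\begin{proof}
For $z=\mu^2$ with $\mu_0\le\mu\le\abs\lambda$, apply \eqref{imp} with $h=ig+\mu\sqrt{a_0}\,w$. Every component of $X$ meets $\{a_0>0\}$, since otherwise its Neumann eigenfunctions would violate \eqref{imp}. Hence Step 1 above covers $z\le z_0$.

If \eqref{trans} failed for $z_0\le z\le\mu_0^2$, there would be solutions of \eqref{helm} with $z_n\to z$, $\|w_n\|=1$ and $f_n,g_n,\sqrt{a_0}\,w_n|_{\pd X}\to0$ in $L^2$. Taking $\varphi=w_n$ shows that $w_n$ is bounded in $H^1$. By Rellich's theorem, a weak limit point is a Neumann eigenfunction of norm one that vanishes on $\{a_0>0\}$. But an eigenfunction on a connected manifold whose Cauchy data vanish on a non-empty open part of the boundary is zero, by unique continuation (see \cite{arrv09}). This is a contradiction.
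\end{proof}

\section{Space-Time Estimate on Product Manifolds}
From now on, unmarked norms and inner products are those of $L^2(\Omega)$. Let
\[
V=H^1_\pd(\Omega)=L^2(Y;H^1(X))\cap L^2(X;D(\Delta_y^{1/2})).
\]
The trace inequality on $X$, integrated over $Y$, gives $\|\varphi\|_\Gamma\le C\|\varphi\|_V$.

\begin{proposition}[Space-Time Estimate]\label{st}
Assume \eqref{trans}. Let $w\in C_c^2(\R;V)$, $F\in L^2(\R\times\Omega)$ and $G\in L^2(\R\times\Gamma)$ satisfy, at each time,
\begin{equation}\label{inh}
\ang{w_{tt},\varphi}+\ang{\nabla w,\nabla\varphi}=\ang{F,\varphi}+\ang{\sqrt{a_0}\,G,\varphi}_\Gamma,\qquad\varphi\in V.
\end{equation}
Then, with $C$ independent of $w,F,G$ and of $\Lambda\ge1$,
\begin{multline}\label{ste}
\|w\|_{\R\times\Omega}^2\le C\Lambda^{2\delta}\|F\|_{\R\times\Omega}^2+\Lambda^{-2}\|w_t\|_{\R\times\Omega}^2\\
+C\Lambda^\delta\big(\|G\|_{\R\times\Gamma}^2+\|\sqrt{a_0}\,w\|_{\R\times\Gamma}^2+\|\sqrt{a_0}\,w_t\|_{\R\times\Gamma}^2\big).
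\end{multline}
\end{proposition}

\begin{proof}
By the spectral theorem there is a unitary map from $L^2(Y)$ onto $L^2(M)$, with $M$ a $\sigma$-finite measure space, that turns $\Delta_y$ into multiplication by a function $\rho(m)^2\ge0$. A hat will denote this map composed with the unitary Fourier transform $t\mapsto\lambda$. It commutes with $\nabla_x$, with restriction to $\pd X$ and with multiplication by $\sqrt{a_0}$, because these act on $x$ alone.

Fix $\varphi\in H^1(X)$. Testing \eqref{inh} against $\varphi(x)\eta(y)$ for all $\eta\in D(\Delta_y^{1/2})$ gives
\[
(\pd_t^2+\Delta_y)\ang{w,\varphi}_X+\ang{\nabla_xw,\nabla_x\varphi}_X=\ang{F,\varphi}_X+\ang{\sqrt{a_0}\,G,\varphi}_{\pd X}
\]
in $L^2(\R\times Y)$. Transform this identity and let $\varphi$ run through a countable dense set. For almost every $(\lambda,m)$, the triple $(\hat w,\hat F,\hat G)(\lambda,m)$ then solves \eqref{helm} with $z=\lambda^2-\rho(m)^2\le\lambda^2$, and so it obeys \eqref{trans}. Integrate \eqref{trans} over $\{\abs\lambda\le\Lambda\}\times M$, and use $\|\hat w\|_X\le\Lambda^{-1}\|\lambda\hat w\|_X$ on the complement. Plancherel's theorem gives \eqref{ste}.
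\end{proof}

\section{Dissipation and Energy Decay}
The weak form of \eqref{wave} and its full energy are
\begin{gather}
\label{weak}
\ang{u_{tt},\varphi}+\ang{\nabla u,\nabla\varphi}+\ang{au_t+bu,\varphi}_\Gamma=0,\qquad\varphi\in V,\\
\mathcal E(u,t)=E(u,t)+\tfrac12\|\sqrt b\,u(t)\|_\Gamma^2.
\end{gather}
We recall the standard construction of solutions. On $V\times L^2(\Omega)$, with squared norm $\|u_0\|^2+2\mathcal E$, let $A(u_0,u_1)=(u_1,-\Delta u_0)$. Its domain consists of the pairs in $V\times V$ with $\Delta u_0\in L^2(\Omega)$ that satisfy the boundary conditions weakly:
\[
\ang{\Delta u_0,\varphi}=\ang{\nabla u_0,\nabla\varphi}+\ang{au_1+bu_0,\varphi}_\Gamma,\qquad\varphi\in V.
\]
Then $A-\frac12$ is dissipative, and $1-A$ is onto by the Lax--Milgram lemma. By the Lumer--Phillips theorem, $A$ generates a strongly continuous semigroup, and $(u,u_t)=e^{tA}(u_0,u_1)$. The graph norm of $A$ is equivalent to
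\[
N=\|u_0\|_V+\|\Delta u_0\|+\|u_1\|_V,
\]
and $N\le C(\|u_0\|_{H^2}+\|u_1\|_{H^1})$ for the data in \eqref{wave}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
By Lemma \ref{gcc} or Lemma \ref{impl} we have \eqref{trans}, with $\delta=0$ in the case of Theorem \ref{main}. We show that $\mathcal E(u,T)\le CT^{-2/(2+\delta)}N^2$ for all data in $D(A)$. Since $D(A^3)$ is dense in $D(A)$, we may assume that $u\in C^3([0,\infty);V)$, and we normalise $N=1$.

1. Both $v=u$ and $v=u_t$ solve \eqref{weak}, and $\mathcal E(v,0)\le C$. Testing against $v_t$ gives $\frac{d}{dt}\mathcal E(v,t)=-\|\sqrt a\,v_t\|_\Gamma^2$. Thus $\mathcal E(u,t)$ is non-increasing, which disposes of $T\le1$. Since $a\ge c_0a_0$, we also get
\begin{equation}\label{diss}
\sup_{t\ge0}\big(\|u_t\|^2+\|u_{tt}\|^2\big)+\int_0^\infty\big(\|\sqrt{a_0}\,u_t\|_\Gamma^2+\|\sqrt{a_0}\,u_{tt}\|_\Gamma^2\big)\,dt\le C.
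\end{equation}

2. Given $T\ge1$, put
\[
\Lambda=T^{\frac1{2+\delta}},\qquad L=\Lambda^\delta=T\Lambda^{-2}\in[1,T].
\]
For Theorem \ref{main} this is just $L=1$. Choose $\chi\in C_c^\infty((0,T+L);[0,1])$ with $\chi=1$ on $[L,T]$ and $\abs{\chi'}+\abs{\chi''}\le C/L$. Then $w=\chi u_t$ solves \eqref{inh} with
\[
F=2\chi'u_{tt}+\chi''u_t,\qquad G=-\chi\,(au_{tt}+bu_t)/\sqrt{a_0},
\]
where $G=0$ on $\{a_0=0\}$. Assumption \ref{ass} gives $\abs G\le\chi\sqrt{a_0}(\abs{u_{tt}}+\abs{u_t})$, so \eqref{diss} bounds the three boundary norms in \eqref{ste} by a constant. It also gives $\|w_t\|_{\R\times\Omega}^2\le CT$, and $\|F\|_{\R\times\Omega}^2\le C/L$ because $F$ is supported in two time intervals of length $L$. Proposition \ref{st} now yields
\begin{equation}\label{kin}
\int_0^T\|u_t\|^2\,dt\le CL+\|w\|_{\R\times\Omega}^2\le C\big(L+\Lambda^{2\delta}L^{-1}+\Lambda^{-2}T+\Lambda^\delta\big)=4CL.
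\end{equation}

3. Take $\varphi=u$ in \eqref{weak}. The real part is the equipartition identity
\[
\frac12\frac{d^2}{dt^2}\|u\|^2+\frac12\frac{d}{dt}\|\sqrt a\,u\|_\Gamma^2+2\mathcal E(u,t)=2\|u_t\|^2.
\]
Integrate it from $0$ to $t\le T$. The terms at time $0$ are bounded by $C\le CL$, the term $\|\sqrt a\,u(t)\|_\Gamma^2$ is non-negative, and $\mathcal E(u,\cdot)\ge\mathcal E(u,T)$ on $[0,T]$. Hence \eqref{kin} gives
\[
\frac12\frac{d}{dt}\|u\|^2+2t\,\mathcal E(u,T)\le CL,\qquad 0\le t\le T.
\]
A second integration, over $[0,T]$, gives $T^2\mathcal E(u,T)\le CLT+\frac12\|u_0\|^2$. Therefore
\[
E(u,T)\le\mathcal E(u,T)\le CL/T=CT^{-\frac2{2+\delta}}.\qedhere
\]
\end{proof}

\end{document}
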